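# The Neumann mean field equation is solvable for every large parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmedou, Hu, Wang and Zhang obtained a degree formula and existence criteria for the Neumann mean field equation at the resonant values $\rho=4\pi m$. They assume that the reduced energies are Morse functions and that a scale coefficient does not vanish. We prove that, for every positive $C^3$ potential and every sufficiently large $\rho$, resonant or not, there are at least $c\rho$ solutions, with consecutive generalized Morse indices. No nondegeneracy, sign or topological hypothesis is needed. We also prove their degree formula, for every $m$, without the Morse assumption.

## 1. Introduction

Let $(\Sigma,g)$ be a compact connected oriented surface with smooth nonempty boundary, and let $V\in C^3(\Sigma)$ be positive. We study

$$-\Delta u=\rho\Big(\frac{Ve^u}{\int_\Sigma Ve^u}-\frac1{|\Sigma|}\Big)\ \text{ in }\Sigma,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma,\qquad \int_\Sigma u=0. \tag{$P_\rho$}$$

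Solutions are the critical points of $J_\rho(u)=\frac12\int|\nabla u|^2-\rho\ln\int Ve^u$ on mean-zero functions. The *generalized Morse index* $\operatorname{Morse}(u)$ is the Morse index plus the nullity.

### Known results

For $\rho\notin4\pi\mathbb N$, Li, Sun and Yang [3] proved compactness and existence. For $4\pi(m-1)<\rho<4\pi m$, Ahmedou, Hu and Wang [2] computed the Leray–Schauder degree:

$$d_m^-=\frac1{l!}\prod_{j=1}^l\big(j-\chi(\Sigma)\big),\qquad l=\Big\lfloor\frac{m-1}2\Big\rfloor .$$

Degree and Morse theory give multiplicity when all solutions are nondegenerate; see [1] and, for a more general equation at nonresonant parameters, [4].

At $\rho=4\pi m$ the strongest general results I know are those of Ahmedou, Hu, Wang and Zhang [1]. For $2p+q=m$, let $M_{p,q}$ be the $m$-dimensional manifold of unordered configurations of $p$ interior and $q$ boundary points. Put $\kappa_i=8\pi$ at interior points and $\kappa_i=4\pi$ at boundary points. With the Neumann Green function $G^g$ and its regular part $H^g$ as in [1], set

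$$\mathcal F^i=V\exp\Big(\kappa_iH^g(\cdot,\xi_i)+\sum_{j\ne i}\kappa_jG^g(\cdot,\xi_j)\Big),\qquad \mathbf F_{p,q}(\xi)=\sum_i\kappa_i\ln(V\mathcal F^i)(\xi_i),$$

$$\mathcal L(\xi)=\begin{cases}-\sum_{\xi_i\in\partial\Sigma}\big((\partial_\nu\ln V+2k_g)\sqrt{\mathcal F^i}\big)(\xi_i),&q>0,\\[2pt] \sum_i\kappa_i(\Delta\mathcal F^i-2K_g\mathcal F^i)(\xi_i),&q=0.\end{cases}$$

Here $K_g$ and $k_g$ are the Gauss and geodesic curvatures. The main theorems of [1] assume, for all $2p+q=m$:

* **(C1)** $\mathbf F_{p,q}$ is a Morse function.
* **(C2)** $\mathcal L\neq0$ at every critical point of $\mathbf F_{p,q}$.

Under these assumptions [1, Theorem 1.1] computes the resonant degree $d_{4\pi m}$. The existence results of [1] also require a sign or index-counting condition on the critical points of the $\mathbf F_{p,q}$.

On closed surfaces, the Chen–Lin analogue [5] of $\mathcal L$ is automatically positive for large $\rho$. The boundary coefficient contains no such large term, so that argument does not apply to $(P_\rho)$.

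### New results

**Theorem A.** *There is $c=c(\Sigma,g)>0$ with the following property. For every $M$ there is $\rho_0=\rho_0(\Sigma,g,M)$ such that, if $\|\ln V\|_{C^3}\le M$ and $\rho\ge\rho_0$, then $(P_\rho)$ has at least $c\rho$ solutions.*

*More precisely, there are an integer $n_0=\rho/4\pi+O(1)$ and a set $\mathcal I$ of at least $c\rho$ consecutive positive integers such that, for each $k\in\mathcal I$, some solution $u_k$ satisfies*
$$\operatorname{Morse}(u_k)=2n_0-k .$$

Thus, for all but finitely many $m$, existence at $4\pi m$ requires neither (C1), nor (C2), nor any counting condition. The multiplicity bound assumes no nondegeneracy of solutions. To my knowledge it is also new for nonresonant $\rho$.

The second theorem holds for every $m$. Under (C2), the set $Z^-_{p,q}=\{\nabla\mathbf F_{p,q}=0,\ \mathcal L<0\}$ is compact and isolated from the other critical points. Let $i_{p,q}$ be the Poincaré–Hopf index of $\nabla\mathbf F_{p,q}$ around this set.

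**Theorem B.** *Let $m\ge1$ and assume only (C2). Then*
$$d_{4\pi m}=d_m^-+\sum_{2p+q=m}(-1)^p\,i_{p,q}.$$

If (C1) also holds, then $i_{p,q}=\sum_{\xi\in Z^-_{p,q}}(-1)^{\operatorname{index}\xi}$, and we recover [1, Theorem 1.1]. The extension is strict. For the flat disc with $V\equiv1$, (C2) holds for every $m$, while rotation invariance makes (C1) fail for every $m$.

The remaining restrictions cannot simply be deleted. Take the round hemisphere $\{x_3\ge0\}$ and $\rho=4\pi$. For $V=2+x_1$ there is no solution, by reflection and the Kazdan–Warner identity. For $V\equiv1$ the solutions form an unbounded Möbius family, so the a priori bound defining $d_{4\pi}$ fails.

The proof of Theorem A uses only standard elliptic theory and the Moser–Trudinger inequality. Theorem B also uses results of [1] that do not require (C1); they are stated in Section 6.

### Method

Our solutions consist of a thin layer along one boundary component and $k$ exponentially concentrated interior bubbles.

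For the Keller–Segel equation $-\Delta u+u=\lambda e^u$, boundary layers were constructed by Pistoia and Vaira [7] in balls, and by del Pino, Pistoia and Vaira [8] in planar domains. The latter construction needs a non-resonance condition on the parameter, of the kind found by Malchiodi and Montenegro [6]. Bonheure, Casteras and Román [9] combined a radial layer with one central bubble. We use the layer profile of these papers and the variational reduction for Liouville bubbles of [10, 11].

The new point is that the bubbles can remove the resonance of the layer. We compute a number $\Theta$ such that the layer is nondegenerate when $\Theta$ stays away from $\mathbb Z$. Adding $k$ bubbles shifts $\Theta$ modulo $\mathbb Z$ by an amount comparable to $k/\rho$, wherever they lie outside a fixed collar. Hence many values of $k$ work for every large $\rho$.

## 2. Setting and the choice of $k$

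Rescale so that $|\Sigma|=1$, and put $N=\rho/4\pi$ and $\varepsilon=1/N$. We find critical points on $H^1(\Sigma)$ of
$$I(u)=\frac12\int|\nabla u|^2+\rho\int u-\int Ve^u .$$
A critical point is a classical solution of $-\Delta u=Ve^u-\rho$, $\partial_\nu u=0$. It satisfies $\int Ve^u=\rho$, so subtracting its mean gives a solution of $(P_\rho)$.

If $\int Ve^u\phi=0$ and $t\in\mathbb R$, then $I''(u)[\phi+t,\phi+t]=J_\rho''(u)[\phi,\phi]-\rho t^2$. Therefore
$$\operatorname{Morse}(u)=(\text{index}+\text{nullity of }I''(u))-1. \tag{2.1}$$

Fix a boundary component $\Gamma$, and use the Hilbert norm
$$\|\phi\|^2=\int_\Sigma|\nabla\phi|^2+N\int_\Gamma\phi^2\,ds .$$
It controls the usual $H^1$ norm uniformly in $N\geq1$. Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

Constants $c,C$ never depend on $\rho$, $k$ or the positions of the bubbles. They depend on $V$ only through $M$. A constant is *geometric* if it depends only on $(\Sigma,g)$. Throughout, $\rho$ is sufficiently large.

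A bounded quadratic form on a Hilbert space has **type $(n,\lambda)$** if it is $\le-\lambda\|\cdot\|^2$ on an $n$-dimensional subspace and $\ge\lambda\|\cdot\|^2$ on a closed subspace of codimension $n$. By the spectral theorem, its operator then has index $n$ and no spectrum in $(-\lambda,\lambda)$. A perturbation of norm at most $\lambda/2$ leaves a form of type $(n,\lambda/2)$.

### Adapted coordinates

Let $G\ge0$ be the Green function of $-\Delta$ with Dirichlet condition on $\Gamma$ and Neumann condition on $\partial\Sigma\setminus\Gamma$. Let $\psi$ solve $\Delta\psi=1$ with the same boundary conditions. Then $\psi<0$ off $\Gamma$, and $\partial_\nu\psi>0$ on $\Gamma$. Put $b=-\min\psi$.

Write $\mathcal C(d)=\{\operatorname{dist}(\cdot,\Gamma)<d\}$. Fix $d_0$ so small that the closure of $\mathcal C(3d_0)$ is a product collar in which $\psi>-b/2$ and $\psi$ has negative derivative along the inward normal geodesics. The set $D=\Sigma\setminus\mathcal C(2d_0)$ is compact and connected.

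For $k\le\theta_0N$ and $\xi\in D^k$, define
$$U_\xi=\rho\psi+8\pi\sum_{i=1}^kG(\cdot,\xi_i),\qquad y=-\frac{U_\xi}{2N},\qquad \mu=-\partial_\nu y\big|_\Gamma .$$
On $\mathcal C(d_0)$ we have $y=-2\pi\psi+O(\theta_0)$ in every $C^j$ norm, and $\Delta y=-2\pi$. We take the geometric constant $\theta_0$ small. Then $y$ is comparable to the distance from $\Gamma$ and has no critical point in this collar. Also $\mu\ge\mu_0/2$, where $\mu_0=2\pi\partial_\nu\psi$.

Define $x$ on $\Gamma$ by $dx=\mu\,ds$, and extend it as a constant along the gradient lines of $y$. Its period is $\int_\Gamma\mu\,ds=2\pi(1-2k/N)$. For a geometric $y_0>0$, this gives coordinates on a collar $\{0\le y\le y_0\}$, with all derivatives uniformly bounded.

In these coordinates $g=A^2dx^2+B^2dy^2$, with $A=B=1/\mu$ on $\Gamma$. With $\sigma=A/B$,
$$AB\,\Delta=\partial_y(\sigma\partial_y)+\partial_x(\sigma^{-1}\partial_x).$$
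The equation $\Delta y=-2\pi$ gives $\sigma_y=-2\pi AB$. Hence
$$\sigma=1+\sigma_1(x)y+\sigma_2(x)y^2+O(y^3),\qquad \sigma_1=-2\pi/\mu^2. \tag{2.2}$$
Fix geometric constants $d_1<d_0$ and $y_1>0$ such that $\mathcal C_0=\mathcal C(d_1)$ lies between the coordinate collars $\{y\le y_1\}$ and $\{y\le y_0\}$.

### The resonance number

Define
$$\Theta(\xi)=N-2k+\frac1{8\pi}\int_\Gamma(\partial_\nu\ln V+2k_g)\,ds-\frac12\int_\Gamma\frac{ds}{\mu}. \tag{2.3}$$

**Lemma 1.** *If $\theta_0$ is small enough, there is a geometric $c_0>0$ with the following property. For each $\theta\in(0,\theta_0]$ and all large $N$, there are an integer $n_0=N+O(1)$ and a set $\mathcal I\subset[1,\theta N]$ of at least $c_0\theta N$ consecutive integers such that*
$$\operatorname{dist}(\Theta(\xi),\mathbb Z)\ge c_0\theta,\qquad \lfloor\Theta(\xi)\rfloor=n_0-2k\qquad(k\in\mathcal I,\ \xi\in D^k).$$

*Proof.* By Hopf's lemma and compactness, $-\partial_\nu G$ lies between two positive geometric constants on $\Gamma\times D$. Let $\Theta_0$ be the value of (2.3) for $k=0$. Then $\Theta(\xi)=\Theta_0-2k-\tau(\xi)$, where
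$$\frac{c_1k}N\le\tau(\xi)=\frac12\int_\Gamma\Big(\frac1\mu-\frac1{\mu_0}\Big)ds\le \frac{C_1k}N$$
with geometric $0<c_1\le C_1$. Assume $C_1\theta_0\le\frac14$.

If $1\le k\le c_1\theta N/(4C_1)$, then $\tau\in T_1=[0,c_1\theta/4]$. If $\theta N/2\le k\le\theta N$, then $\tau\in T_2=[c_1\theta/2,\frac14]$.

The intervals $\Theta_0-T_1$ and $\Theta_0-T_2$ are at distance $c_1\theta/4$ from each other, and both lie in one interval of length $\frac14$. So at least one of them has distance at least $c_1\theta/8$ from $\mathbb Z$. Take the corresponding range of $k$. ∎

From now on $k\in\mathcal I$ and $n=2(n_0-2k)+1$. The constant $\theta$ is fixed in Section 4. Non-geometric constants may depend on it.

## 3. The boundary layer

For $\xi\in D^k$ and $z\in H^1(\Sigma)$, put
$$\mathcal E_\xi(z)=\frac12\int_\Sigma|\nabla z|^2+\int_\Gamma z\,\partial_\nu U_\xi\,ds-\int_{\mathcal C_0}Ve^{U_\xi+z}.$$
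Its critical points are harmonic outside $\overline{\mathcal C_0}$ and satisfy the Neumann condition on $\partial\Sigma\setminus\Gamma$.

**Proposition 2.** *The functional $\mathcal E_\xi$ has a critical point $z_\xi$, depending smoothly on $\xi\in D^k$, such that:*

1. *$\mathcal E_\xi''(z_\xi)$ has type $(n,c\varepsilon)$.*
2. *$\|e^{z_\xi}\|_{L^2(\Sigma)}\le CN^2$. Outside $\mathcal C(d_0)$, $|z_\xi|\le C\ln N$ and $|\nabla_{\xi_i}z_\xi|\le CN^2$.*
3. *$\Lambda(\xi)=\mathcal E_\xi(z_\xi)$ satisfies $|\nabla_{\xi_i}\Lambda|\le C$ for each $i$.*

We use the variables $X=Nx$ and $Y=Ny$. The symbol $\iint$ means integration in $dX\,dY$ over the coordinate collar. Put
$$T=\tanh Y,\qquad S=\operatorname{sech}^2Y,\qquad W=2S,\qquad L=-\partial_Y^2-W .$$

### Step 1. Weighted inequalities

We have
$$\iint e^{-Y/2}\phi^2\le C\|\phi\|^2. \tag{3.1}$$
If $\|\phi\|$ is below a small fixed constant, then also
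$$\iint e^{-Y/2}e^{2|\phi|}\le CN,\qquad \iint e^{-Y}e^{|\phi|}|\phi_1\phi_2\phi_3|\le C\prod_{l=1}^3\|\phi_l\|. \tag{3.2}$$

To see this, divide the rescaled collar into rectangles $Q_{ij}$ with sides between $1$ and $2$. Here $i$ labels the column and $j\ge0$ the row. Let $n_i(\phi)^2$ be the Dirichlet integral over column $i$ plus the integral of $\phi(X,0)^2$ over its base. Then
$$\sum_in_i(\phi)^2\le C\|\phi\|^2,\qquad \|\phi\|_{H^1(Q_{ij})}\le C(1+j)^{1/2}n_i(\phi).$$
The Moser–Trudinger inequality gives $\int_{Q_{ij}}e^{4|\phi|}\le Ce^{C(1+j)\|\phi\|^2}$. Apply Hölder's inequality and $H^1\subset L^4$ on each rectangle, and sum. The exponential weights make the sums over $j$ converge.

### Step 2. An approximate solution

Say that an $\varepsilon$-dependent function has *order $s$* if its $C^{j,1/4}$ norm is at most $C_j(1+\varepsilon^{s-j-1/4})$ for every $j\ge0$. Differentiation lowers the order by one. For $s\ge1$, products preserve order $s$. By Schauder estimates, so does harmonic extension from $\Gamma$, always taken with the Neumann condition on $\partial\Sigma\setminus\Gamma$.

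Extend $\ln V$ across the boundary and mollify it at scale $\varepsilon$, using a kernel whose first and second moments vanish. This gives $v_\varepsilon$ of order $3$ with $\|v_\varepsilon-\ln V\|_{C^j}\le C\varepsilon^{3-j}$ for $j=0,1$.

Put $\omega=v_\varepsilon+\ln(AB)$. Let $H_0$ be the harmonic extension of $-\omega|_\Gamma$, and let $q=\omega+H_0$. Thus $q$ has order $3$ and vanishes on $\Gamma$.

The leading profile is $Z_0=-2\ln(1+e^{-2Y})$. With primes denoting $\partial_Y$,
$$Z_0'=2(1-T),\qquad -Z_0''=W=8e^{-2Y}e^{Z_0}.$$

Call a function of $Y$ *decaying* if it and each of its derivatives are bounded by a polynomial times $e^{-2Y}$. For decaying $f$, the equation $L\Pi=f$ has a unique bounded solution with prescribed $\Pi'(0)$, and $\Pi-\Pi(\infty)$ is decaying. Indeed, the homogeneous solutions are $T$ and $YT-1$. Variation of constants from infinity gives a decaying solution, and we add a multiple of $T$, using $T'(0)=1$.

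We define bounded functions $\Pi_1,\Pi_2$ successively. At each stage, $H_j$ is the harmonic extension of $\Pi_j(x,\infty)$, and $Z_j=\Pi_j-\Pi_j(x,\infty)$. In the following formulas, derivatives of $q$ and $H_j$ are evaluated at $(x,0)$:

$$L\Pi_1=\sigma_1(YZ_0')'+Wq_yY,\qquad \Pi_1'(0)=-\partial_yH_0,\qquad h_1:=q_yY+\Pi_1;$$

$$L\Pi_2=\sigma_1(YZ_1')'+\sigma_2(Y^2Z_0')'+W\big(\tfrac12q_{yy}Y^2+Y\partial_yH_1+\tfrac12h_1^2\big),$$
$$\Pi_2'(0)=-\partial_yH_1,\qquad h_2:=\tfrac12q_{yy}Y^2+Y\partial_yH_1+\Pi_2 .$$

Then $H_j$ has order $3-j$. Each $Z_j$ is a finite sum of fixed decaying functions of $Y$ multiplied by functions of $x$ of order $3-j$. Put $Z=Z_0+\varepsilon Z_1+\varepsilon^2Z_2$ and
$$\tilde z=\ln(8N^2)+H_0+\varepsilon H_1+\varepsilon^2H_2+\chi(y/y_1)Z(x,Ny),$$
with the last term extended by zero. The function $\tilde z-\ln(8N^2)$ is uniformly bounded.

Define $\mathcal D$ by $1_{\mathcal C_0}Ve^{U_\xi+\tilde z}dv_g=\mathcal D\,dX\,dY$. For $y\le y_1/2$ we have $\mathcal D=We^E$, where $E$ is bounded, and Taylor's formula gives
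$$E=\varepsilon h_1+\varepsilon^2h_2+O\big(\varepsilon^{11/4}(1+Y)^3\big).$$
For $y\ge y_1/2$, the density $\mathcal D$, the decaying profiles and all cutoff errors are $O(\varepsilon^3e^{-Y})$. So, on the whole collar,
$$\mathcal D=W\big(1+\varepsilon h_1+\varepsilon^2(h_2+\tfrac12h_1^2)\big)+O(\varepsilon^{11/4}e^{-Y}). \tag{3.3}$$

The $H_j$ are harmonic. Up to cutoff errors, the density of $-\Delta\tilde z\,dv_g$ with respect to $dX\,dY$ is therefore
$$-(\sigma Z')'-\varepsilon^2\partial_x(\sigma^{-1}\partial_xZ).$$
The second term is $O(\varepsilon^{11/4}e^{-Y})$, because $Z_0$ does not depend on $x$. By (2.2) and the equations for $\Pi_1,\Pi_2$, the first term agrees with (3.3) up to the same error. On $\Gamma$,
$$\partial_\nu(\tilde z+U_\xi)\,ds=-\varepsilon^3\partial_yH_2\,dX=O(\varepsilon^{11/4})\,dX.$$
The $X$-circle has length $O(N)$. By (3.1) and Cauchy–Schwarz,
$$\|\mathcal E_\xi'(\tilde z)\|\le C\varepsilon^{9/4}. \tag{3.4}$$

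### Step 3. Reduction of the Hessian to one dimension

For functions on $(0,\infty)$, put
$$\mathfrak b(v)=\int_0^\infty(v'^2-Wv^2),\qquad |v|_*^2=\int_0^\infty v'^2+v(0)^2,\qquad v_0=\operatorname{sech}Y.$$
We claim that
$$\mathfrak b(v)\ge c|v|_*^2-C\Big(\int_0^\infty vv_0\Big)^2. \tag{3.5}$$

In the variable $T$, we have $\mathfrak b(v)=\int_0^1\big((1-T^2)v_T^2-2v^2\big)dT$. The even Legendre eigenvalues are $0,6,20,\dots$, so $\mathfrak b$ is coercive on $\{\int Wv=0\}$. Also $Lv_0=-v_0$, $v_0'(0)=0$ and $\int v_0^2=1$.

If $\int vv_0=0$, write $v=v_1+tv_0$ with $\int Wv_1=0$. Then $\mathfrak b(v)=\mathfrak b(v_1)+t^2\ge c|v|_*^2$. The general case of (3.5) follows by subtracting a multiple of $v_0$.

Let $\mathcal Q(\phi)=\int|\nabla\phi|^2-\iint\mathcal D\phi^2$ be the Hessian at $\tilde z$. Put $Y_*=N^{1/4}$ and $e_*(Y)=\chi(Y/Y_*)v_0(Y)$. Decompose
$$\phi=f(X)e_*(Y)+\phi^\perp,\qquad \int\phi^\perp e_*\,dY=0\ \text{ for a.e. }X.$$
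By (3.1), $\|\phi\|^2$ is uniformly comparable to $\|f\|_{H^1}^2+\|\phi^\perp\|^2$.

*The orthogonal part.* For each $X$, apply (3.5) to $v(Y)=\phi^\perp(X,\min(Y,Y_*))$. Here $\int vv_0=\int v(v_0-e_*)=o(1)|v|_*$. Moreover $\sigma=1+o(1)$ for $Y\le Y_*$, and $|\mathcal D-W1_{Y\le Y_*}|\le o(1)e^{-Y/2}$. The rest of the Dirichlet integral enters $\mathcal Q$ with a positive sign. Integrating in $X$ and using (3.1), we obtain
$$\mathcal Q(\phi^\perp)\ge c\|\phi^\perp\|^2. \tag{3.6}$$

*The cross term.* We have $e_*'(0)=0$, $\int\phi_X^\perp e_*\,dY=0$, and
$$|Le_*+e_*|\le\varepsilon e^{-Y/2},\qquad |\sigma-1|\le C\varepsilon Y,\qquad |\mathcal D-W|\le C\varepsilon e^{-Y}.$$
An integration by parts in $Y$ gives
$$|\mathcal Q(fe_*,\phi^\perp)|\le C\varepsilon\|f\|_{H^1}\|\phi^\perp\|. \tag{3.7}$$

*The main part.* By (2.2) and (3.3),
$$\mathcal Q(fe_*)=\int\big((1+\varepsilon a_1)f_X^2-(1+\varepsilon a_0)f^2\big)dX+O(\varepsilon^2)\|f\|_{H^1}^2,$$
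where
$$a_1=-\sigma_1\int_0^\infty YS,\qquad a_0=2\int_0^\infty S^2h_1-\sigma_1\int_0^\infty YST^2 .$$
Both coefficients are bounded in $C^1$ as functions of $x$. Make the Liouville substitution
$$dt=\Big(\frac{1+\varepsilon a_0}{1+\varepsilon a_1}\Big)^{1/2}dX,\qquad \hat f=\big((1+\varepsilon a_0)(1+\varepsilon a_1)\big)^{1/4}f .$$
The factor multiplying $f$ has $X$-derivative $O(\varepsilon^2)$. Therefore
$$\mathcal Q(fe_*)=\int(\hat f_t^2-\hat f^2)\,dt+O(\varepsilon^2)\|f\|_{H^1}^2. \tag{3.8}$$
The $t$-circle has length
$$2\pi\hat\Theta=2\pi(N-2k)+\frac12\int(a_0-a_1)\,dx+O(\varepsilon). \tag{3.9}$$

### Step 4. Computation of the length

Put $\alpha=\omega_y(x,0)$. By construction,
$$Lh_1=\sigma_1(YZ_0')',\qquad h_1'(0)=\alpha,\qquad h_1'(\infty)=q_y .$$
Since $S''=4S-6S^2$, the function $\beta=(S-2)/4$ satisfies $L\beta=S^2$. It also satisfies $\beta(0)=-\frac14$, $\beta(\infty)=-\frac12$ and $\beta'=-ST/2$. Green's identity gives
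$$\int_0^\infty S^2h_1=\int_0^\infty\beta\,Lh_1+\big[\beta h_1'\big]_0^\infty=\sigma_1\int_0^\infty YST(1-T)-\frac{q_y}2+\frac\alpha4 .$$
Hence
$$a_0-a_1=\sigma_1\int_0^\infty YS(1+2T-3T^2)\,dY-q_y+\frac\alpha2=\frac{\sigma_1}2-q_y+\frac\alpha2 .$$
For the last equality, note that $S(1+2T-3T^2)$ is the derivative of $-(1-T)S$, and that $\int_0^\infty(1-T)S=\frac12$.

The harmonic function $H_0$ has zero flux through $\Gamma$, so $\int q_y\,dx=\int\alpha\,dx$. On $\Gamma$,
$$\partial_y=-\mu^{-1}\partial_\nu,\qquad \partial_y\ln(AB)=2\partial_y\ln A-\sigma_1=-\frac{2k_g}\mu-\sigma_1 .$$
Using $dx=\mu\,ds$ and (2.2), we find
$$\int(a_0-a_1)\,dx=\frac12\int_\Gamma(\partial_\nu\ln V+2k_g)\,ds-2\pi\int_\Gamma\frac{ds}\mu+O(\varepsilon^2).$$
Comparing (3.9) with (2.3) gives $\hat\Theta=\Theta(\xi)+O(\varepsilon)$.

Relative to the $H^1$ norm, the leading form in (3.8) has eigenvalues
$$\frac{j^2-\hat\Theta^2}{j^2+\hat\Theta^2},\qquad j\in\mathbb Z.$$
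By Lemma 1, exactly $2\lfloor\Theta\rfloor+1=n$ of these are negative, and all have modulus at least $c\varepsilon$. By Young's inequality, the cross term (3.7) costs half of (3.6) and $O(\varepsilon^2)\|f\|_{H^1}^2$. Thus $\mathcal Q$ has type $(n,c\varepsilon)$.

### Step 5. The exact layer

Let $\mathsf A$ be the operator of $\mathcal Q$, so $\|\mathsf A^{-1}\|\le C/\varepsilon$. By (3.2), $\mathcal E_\xi'''$ is uniformly bounded on a fixed ball about $\tilde z$. By (3.4), the map
$$\phi\mapsto\phi-\mathsf A^{-1}\mathcal E_\xi'(\tilde z+\phi)$$
is a contraction of the ball of radius $\varepsilon^{9/8}$. Its fixed point has norm $O(\varepsilon^{5/4})$.

Put $z_\xi=\tilde z+\phi$. The Hessian changes by $O(\varepsilon^{5/4})$, which proves (1).

The function $\tilde z$ is continuous in $\xi$, and $\mathcal E_\xi(z)$ is smooth in $(\xi,z)$. Local uniqueness and the implicit function theorem show that $z_\xi$ is smooth in $\xi$. By (3.1) and (3.2), $\|(\nabla_{\xi_i}\mathcal E_\xi')(z_\xi)\|\le CN$, so $\|\nabla_{\xi_i}z_\xi\|\le CN^2$. The Moser–Trudinger inequality on $\Sigma$ and elliptic estimates for harmonic functions now give (2).

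Finally, let $\dot U$ be a derivative of $U_\xi$ in $\xi_i$, in a unit direction. Since $z_\xi$ is critical,
$$\dot\Lambda=\int_\Gamma z_\xi\,\partial_\nu\dot U\,ds-\int_{\mathcal C_0}Ve^{U_\xi+z_\xi}\dot U .$$
The function $\partial_\nu\dot U$ is bounded and has integral zero on $\Gamma$, while $z_\xi-\ln(8N^2)$ is bounded in $L^2(\Gamma)$. So the first term is bounded. In $\mathcal C_0$ we have $|\dot U|\le C\varepsilon Y$, so the second term is bounded by (3.2). This proves (3). ∎

## 4. Adding the bubbles

Choose a flat metric $g_0$ conformal to $g$, by solving a Dirichlet problem for the conformal factor. Let $d$ be its distance, and define $V_0$ by $V_0\,dv_{g_0}=V\,dv_g$. Put
$$R(p)=\lim_{p'\to p}\Big(G(p,p')+\frac1{2\pi}\ln d(p,p')\Big).$$
Doubling $\Sigma$ across $\partial\Sigma\setminus\Gamma$ gives the following standard bounds, with geometric constants:
$$\begin{gathered}G\le\frac1\pi\ln\frac1d+C\ \text{ on }\Sigma^2,\qquad G\ge\frac1{2\pi}\ln\frac1d-C\ \text{ on }D^2,\\ R\ge\frac1{2\pi}\ln\frac1{d(\cdot,\partial\Sigma)}-C\ \text{ on }D.\end{gathered} \tag{4.1}$$

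Define
$$F(\xi)=\sum_i(\rho\psi+\ln V_0+4\pi R)(\xi_i)+8\pi\sum_{i<j}G(\xi_i,\xi_j)-\frac{\Lambda(\xi)}{8\pi}.$$
This is a continuous function $D^k\to\mathbb R\cup\{+\infty\}$. Let $\mathcal G=\{F<\min F+2\}$.

**Lemma 3.** *Given $\eta\in(0,b/8)$, there is $\theta=\theta(\Sigma,g,\eta)\le\min(\eta,\theta_0)$ such that, for large $\rho$, all $\xi\in\mathcal G$ and all $i$,*
$$\rho(\psi(\xi_i)+b)+4\pi R(\xi_i)+8\pi\sum_{j\ne i}G(\xi_i,\xi_j)\le\eta\rho. \tag{4.2}$$

*Proof.* We use the classical one-point replacement argument for Fekete points. Fix a closed disc in the interior of $D$ on which $\psi\le-b+\eta/2$. Replace $\xi_i$ by a point $p$ of this disc. This lowers $F$ by at most $2$. It changes $\Lambda$ by $O(1)$, by Proposition 2(3) and the connectedness of $D$.

Now average over $p$. The averages of $R$ and of $G(\cdot,\xi_j)$ are bounded in terms of $(\Sigma,g,\eta)$. So the left side of (4.2) is at most $\eta\rho/2+C(\Sigma,g,\eta)k+O(1)$. Since $k\le\theta N$, a small $\theta$ suffices. ∎

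Put $r=e^{-\eta\rho}$. By (4.1) and (4.2), every $\xi\in\mathcal G$ satisfies
$$\psi(\xi_i)\le-b+2\eta,\qquad |R(\xi_i)|+\sum_{j\ne i}G(\xi_i,\xi_j)\le\eta\rho,$$
$$d(\xi_i,\xi_j)\ge10r\quad(i\ne j),\qquad d(\xi_i,\partial\Sigma)\ge10r .$$
In particular, $\mathcal G$ is an open subset of the interior of $D^k$.

**Convention.** We write $a\lesssim a'$ if $a\le e^{C\eta\rho}a'$ for large $\rho$, where $C$ is geometric and independent of $\eta$. Thus $k$, $1/r$ and fixed powers of $\rho$ are $\lesssim1$. A quantity is *negligible* if its size is $\lesssim e^{-c\rho}$, where $c>0$ is geometric and independent of $\eta$. Multiplication by a factor $\lesssim1$ preserves negligibility.

Only finitely many such estimates occur. So we can fix a geometric $\eta$ for which all negligible quantities below tend to zero exponentially. Lemma 3 then fixes a geometric $\theta$.

### The approximation

Let $\zeta$ be a flat coordinate centred at $\xi_i$, and let $B_i=\{|\zeta|<r\}$. If $\xi_i$ is the centre nearest to a point $p$, then $d(p,\xi_j)\ge d(\xi_i,\xi_j)/2$. By (4.1),
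$$\sum_{j\ne i}G(p,\xi_j)\le2\sum_{j\ne i}G(\xi_i,\xi_j)+Ck\le C\eta\rho . \tag{4.3}$$

On $2B_i$ put
$$f_i=\ln V_0+U_\xi+z_\xi+4\ln|\zeta|,$$
and define $\delta_i>0$ by $8\delta_i^2=e^{f_i(\xi_i)}$.

By (4.1) and the maximum principle, the regular part of $G$ is $O(\eta\rho)$ on $2B_i\times B_i$. With (4.3) and Proposition 2(2), this gives $|f_i+b\rho|\le C\eta\rho$ on $2B_i$, with $C$ geometric. The Green function and its regular part are harmonic in each variable, so interior gradient estimates apply. We obtain
$$\delta\lesssim\delta_i\lesssim\delta:=e^{-b\rho/2},\qquad |\nabla f_i|+|\nabla_\xi f_i|\lesssim1\ \text{ on }B_i,\qquad |\nabla_\xi\ln\delta_i|\lesssim1. \tag{4.4}$$

Define
$$P_i=8\pi G(\cdot,\xi_i)-2\chi(|\zeta|/r)\ln\big(1+\delta_i^2/|\zeta|^2\big),\qquad u_\xi=\rho\psi+\sum_iP_i+z_\xi .$$
The map $\xi\mapsto u_\xi\in H^1(\Sigma)$ is $C^1$ on $\mathcal G$.

The following densities are taken with respect to $dv_{g_0}$:
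$$w_i=\frac{8\delta_i^2\,1_{B_i}}{(\delta_i^2+|\zeta|^2)^2},\qquad \tilde w_i=-\Delta_{g_0}P_i,\qquad \mathcal R=V_0e^{u_\xi}-1_{\mathcal C_0}V_0e^{U_\xi+z_\xi}-\sum_iw_i .$$
The function $\tilde w_i$ is radial, is supported in $B_i$, and has mass exactly $8\pi$. It equals $w_i$ for $|\zeta|\le r/2$, and both are $\lesssim\delta^2$ elsewhere.

The norm $\|\mathcal R\|_{L^1}$ is negligible, as we check region by region.

* For $|\zeta|\le r/2$, we have $|\mathcal R|=w_i|e^{f_i-f_i(\xi_i)}-1|\lesssim w_i|\zeta|$, and $\int w_i|\zeta|\le C\delta_i$.
* In the rest of $B_i$, we have $|\mathcal R|\lesssim\delta^2$.
* In $\mathcal C_0$, we have $\mathcal R=0$.
* Elsewhere, (4.1) and (4.3) give $|\mathcal R|\lesssim e^{\rho\psi}e^{z_\xi}$, and $\psi$ is below a negative geometric constant. Proposition 2(2) applies.

Also, $\mathcal R$, $w_i$ and $V_0e^{u_\xi}$ have $L^2$ norms at most $e^{C\rho}$.

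We use one elementary estimate. If $\|f\|_{L^1}\le a$ and $\|f\|_{L^2}\le e^{C\rho}a$, then
$$\int|f|\,e^{|\phi|}|\phi_1\cdots\phi_j|\lesssim a\prod_{l=1}^j\|\phi_l\|\qquad(j\le3,\ \|\phi\|\le\rho^{-1/2}). \tag{4.5}$$
Indeed, interpolation gives $\|f\|_{L^{\rho/(\rho-1)}}\le Ca$. The Moser–Trudinger inequality gives $\|\phi_l\|_{L^{4\rho}}\le C\sqrt\rho\,\|\phi_l\|$ and $\|e^{|\phi|}\|_{L^{4\rho}}\le C$. Now apply Hölder's inequality.

The equation for $z_\xi$ gives $I'(u_\xi)\phi=\int\big(\sum_i(\tilde w_i-w_i)-\mathcal R\big)\phi$. Hence (4.5) yields
$$\|I'(u_\xi)\|\ \text{ is negligible},\qquad \|I'''(u_\xi+\phi)\|\lesssim1\quad\text{for }\|\phi\|\le\rho^{-1/2}, \tag{4.6}$$
$$I''(u_\xi)[\phi,\phi]=\mathcal E_\xi''(z_\xi)[\phi,\phi]-\sum_i\int w_i\phi^2+(\text{negligible})\|\phi\|^2. \tag{4.7}$$

**Lemma 4.** *On $\mathcal G$, we have $I(u_\xi)=C_{\rho,k}-8\pi F(\xi)+\text{negligible}$, where $C_{\rho,k}$ is independent of $\xi$.*

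*Proof.* Green's identity gives $\int P_i\,dv_g=-\int\tilde w_i\psi$. Integrating by parts and using the bound on $\mathcal R$, we get
$$I(u_\xi)=\frac{\rho^2}2\int\psi\,dv_g+\frac12\sum_{i,j}\int\tilde w_iP_j+\sum_i\int\tilde w_iz_\xi+\Lambda(\xi)-8\pi k+\text{negligible}.$$
By the mean value property, $\int\tilde w_iz_\xi=8\pi z_\xi(\xi_i)$, and $\int\tilde w_iP_j=64\pi^2G(\xi_i,\xi_j)$ for $i\neq j$. The same property and a radial integration give
$$\int\tilde w_iP_i=64\pi^2R(\xi_i)-16\pi(1+\ln\delta_i^2)+\text{negligible}.$$
Now substitute
$$\ln(8\delta_i^2)=(\ln V_0+\rho\psi+z_\xi+8\pi R)(\xi_i)+8\pi\sum_{j\ne i}G(\xi_i,\xi_j).$$
The terms $z_\xi(\xi_i)$ cancel, and the formula follows. ∎

### The constrained Hessian

For $j=1,2$, define
$$\ell_{ij}(\phi)=\delta_i^{-3}\int\zeta_j\,\chi(|\zeta|/\delta_i)\,\phi\,d\zeta,\qquad E_\xi=\bigcap_{i,j}\ker\ell_{ij}.$$
The space $E_\xi$ does not depend on the choice of orthonormal frames. Each $\ell_{ij}$ annihilates radial functions. In particular, Poincaré's inequality gives $|\ell_{ij}(\phi)|\le C\|\nabla\phi\|_{L^2(|\zeta|<\delta_i)}$.

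**Lemma 5.** *The restriction of $I''(u_\xi)$ to $E_\xi$ has type $(n+k,\lambda)$, with $1/\lambda\lesssim1$.*

*Proof.* Put $\mathfrak q_i(v)=\int_{B_i}(|\nabla v|^2-w_iv^2)$ and $E_i=H_0^1(B_i)\cap\ker\ell_{i1}\cap\ker\ell_{i2}$.

*(a) The form $\mathfrak q_i$ has type $(1,c/\rho)$ on $E_i$.* Let $L_i=\ln(r/\delta_i)$, which is comparable to $\rho$. The radial function $v=\min(\ln(r/|\zeta|),L_i)$ has Dirichlet integral $2\pi L_i$, while $\int w_iv^2\ge4\pi L_i^2$. This gives the negative direction.

Now let $v\in E_i$ satisfy $\int w_iv=0$, and extend it by zero. Stereographic projection at scale $\delta_i$ turns the untruncated weight $w_i\,d\zeta$ into twice the area form of $S^2$. The spherical harmonics of degree one are
$$\mathcal Y_0=\frac{|\zeta|^2-\delta_i^2}{|\zeta|^2+\delta_i^2},\qquad \mathcal Y_j=\frac{2\delta_i\zeta_j}{|\zeta|^2+\delta_i^2}\quad(j=1,2).$$
Write $v=\sum_{j=0}^2s_j\mathcal Y_j+\hat v$, where $\hat v$ contains only degrees $\ge2$. Then $\mathfrak q_i(v)\ge\frac23\|\nabla\hat v\|_2^2$. The constraints give $|s_1|+|s_2|\le C\|\nabla\hat v\|_2$.

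The mean of $\hat v$ on the equator $|\zeta|=\delta_i$ is $O(\|\nabla\hat v\|_2)$. By Cauchy–Schwarz in the radial variable, its mean on $|\zeta|=r$ is $O(\sqrt{L_i}\,\|\nabla\hat v\|_2)$. Since $v$ vanishes on that circle, $|s_0|\le C\sqrt\rho\,\|\nabla\hat v\|_2$. Therefore $\mathfrak q_i(v)\ge c\|\nabla v\|_2^2/\rho$.

*(b) Decoupling.* Write $\phi=\phi^0+\sum_i\phi_i$, where $\phi_i\in H_0^1(B_i)$ and $\phi^0$ belongs to the space $\mathcal H$ of functions harmonic in every $B_i$. This decomposition is orthogonal. The operator of $\mathcal E''_\xi(z_\xi)$ is the identity on each $H_0^1(B_i)$. So its restriction to $\mathcal H$ still has type $(n,c\varepsilon)$.

Let $t_i=\phi^0(\xi_i)$. Harmonicity gives $|t_i|+\sup_{|\zeta|\le r/2}|\nabla\phi^0|\lesssim\|\phi^0\|$. Consequently
$$\int w_i(\phi^0-t_i)^2+\sum_j\ell_{ij}(\phi^0)^2\lesssim\delta^2\|\phi^0\|^2 .$$
By (4.5) and (4.7), up to a negligible form,
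$$I''(u_\xi)[\phi,\phi]=\mathcal E''_\xi(z_\xi)[\phi^0,\phi^0]+\sum_i\mathfrak q_i(\phi_i+t_i).$$

Let $\mathcal Z_i$ be the multiple of $\mathcal Y_0$ that equals $1$ on $\partial B_i$. It solves $-\Delta_{g_0}\mathcal Z_i=w_i\mathcal Z_i$ in $B_i$. Hence it is $\mathfrak q_i$-orthogonal to $H_0^1(B_i)$, and $\mathfrak q_i(\mathcal Z_i)=\int_{\partial B_i}\partial_\nu\mathcal Z_i$ is negligible.

Let $e_{ij}$ be the multiple of $(\zeta_j/\delta_i)\chi(|\zeta|/\delta_i)$ with $\ell_{ij}(e_{ij})=1$. Its norm is bounded. Set
$$\tilde\phi_i=\phi_i+t_i(1-\mathcal Z_i)+\sum_j\ell_{ij}(\phi^0)e_{ij}\in H_0^1(B_i).$$
Then $\ell_{ij}(\tilde\phi_i)=\ell_{ij}(\phi)$, and $\mathfrak q_i(\phi_i+t_i)=\mathfrak q_i(\tilde\phi_i)$ up to a negligible form.

The triangular map $\phi\mapsto(\phi^0,\tilde\phi_1,\dots,\tilde\phi_k)$ is an isomorphism of $E_\xi$ onto $\mathcal H\oplus\bigoplus_iE_i$. It and its inverse have norm $\lesssim1$. Up to a negligible error, it carries $I''(u_\xi)$ to a direct sum of type $(n+k,c/\rho)$. ∎

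## 5. Proof of Theorem A

**Reduction.** By (4.6), Lemma 5 and the contraction principle, for each $\xi\in\mathcal G$ there is $\phi_\xi\in E_\xi$ of negligible norm such that $u(\xi)=u_\xi+\phi_\xi$ satisfies
$$I'(u(\xi))=\sum_{i,j}c_{ij}(\xi)\,\ell_{ij}. \tag{5.1}$$
It is unique in a ball of radius $e^{-C\eta\rho}$, for a suitable geometric $C$. The form $I''(u(\xi))$ has type $(n+k,\lambda/2)$ on $E_\xi$.

Use parallel frames locally, and apply the implicit function theorem to (5.1) together with the constraints. This shows that $u(\xi)$ and $c_{ij}(\xi)$ are $C^1$.

By Lemma 4 and (4.6),
$$I(u(\xi))=C_{\rho,k}-8\pi F(\xi)+o(1)\quad\text{uniformly on }\mathcal G.$$
The maximum of $I(u(\xi))$ on the compact set $\{F\le\min F+1\}$ is therefore attained at a point $\xi^*$ with $F(\xi^*)<\min F+1$. So $\xi^*$ is a local maximum point in $\mathcal G$.

**The multipliers vanish.** Let $\partial_{ij}$ denote differentiation in the $j$-th coordinate of $\xi_i$. On the support of $\ell_{i'j'}$,
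$$u_\xi=-2\ln(\delta_{i'}^2+|\zeta|^2)+f_{i'}-\ln V_0 .$$
By (4.4), up to an error $\lesssim1$,
$$\ell_{i'j'}(\partial_{ij}u_\xi)=\frac{c_*}{\delta_i}\,1_{(i,j)=(i',j')},\qquad c_*=\int_{\mathbb R^2}\frac{4\zeta_1^2\chi(|\zeta|)}{1+|\zeta|^2}\,d\zeta>0 .$$
Differentiating the constraints and using (4.5) gives
$$|\ell_{i'j'}(\partial_{ij}\phi_\xi)|=|(\partial_{ij}\ell_{i'j'})(\phi_\xi)|\lesssim\|\phi_\xi\|/\delta .$$
Hence the matrix $\big(\delta_i\,\ell_{i'j'}(\partial_{ij}u(\xi))\big)$ equals $c_*\mathrm{Id}$ plus a negligible matrix. In particular it is invertible.

At $\xi^*$ we have $I'(u)[\partial_{ij}u]=0$ for all $i,j$. By (5.1), all $c_{ij}(\xi^*)$ vanish. Thus $u(\xi^*)$ is a critical point of $I$, and gives a solution $u_k$ of $(P_\rho)$.

**The index.** Let $\mathcal T$ be the span of the $2k$ vectors $\partial_{ij}u(\xi^*)$. The invertibility just proved gives $H^1(\Sigma)=E_{\xi^*}\oplus\mathcal T$.

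Differentiate (5.1) at $\xi^*$, where the multipliers vanish. This shows that the two summands are orthogonal for $I''(u(\xi^*))$. The form is nonpositive on $\mathcal T$, because $\xi^*$ is a local maximum point. On $E_{\xi^*}$ it is nondegenerate with index $n+k$.

Its index plus nullity is therefore $n+3k$. By (2.1),
$$\operatorname{Morse}(u_k)=n+3k-1=2n_0-k .$$
These numbers are distinct for distinct $k\in\mathcal I$, so the solutions are distinct. Finally, $\#\mathcal I\ge c_0\theta\rho/4\pi$, and $c_0\theta$ is geometric. ∎

## 6. Proof of Theorem B

Put $\rho_*=4\pi m$. We use the following known facts. None requires (C1).

**(F1)** For $4\pi(m-1)<\rho<\rho_*$, the solution set is compact, locally uniformly in $V$, and the degree is $d_m^-$ [2, 3]. For fixed $\rho$, the potentials for which all solutions are nondegenerate are dense in $C^3$ [1, proof of Theorem 1.2].

**(F2)** The critical set of $\mathbf F_{p,q}$ is compact [12, Lemma 4.1].

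**(F3)** *Reduction* [1, Proposition 2.2, Lemma 3.1, and the Schur complement computation in the proof of Proposition 3.1]. Let $\mathcal O\Subset M_{p,q}$ be open and let $t_0$ be large. There is an open set $\mathcal N(\mathcal O,t_0)$ of functions close to balanced sums of bubbles, with centres $\xi\in\mathcal O$ and logarithmic scale $t>t_0$. Its defining coordinates depend continuously on $V$, and the norms of its elements tend to infinity with $t_0$.

For $\rho$ near $\rho_*$, the solutions in this set correspond bijectively to the critical points of a $C^2$ function $K_\rho$ on $\mathcal O\times(t_0,\infty)$. The nullities agree, and the Morse index of the solution is that of $K_\rho$ plus $p+q-1$. As $t\to\infty$,
$$\nabla_\xi K_\rho=-\tfrac12\nabla\mathbf F_{p,q}+O(h(t)),$$
$$\partial_tK_\rho=-2(\rho-\rho_*)+\big(c_q\mathcal L(\xi)+o(1)+O(|\rho-\rho_*|)\big)h(t).$$
Here $(h,c_q)=(e^{-t},4\pi)$ if $q>0$, and $(h,c_q)=(te^{-2t},1)$ if $q=0$. The estimates are uniform for $V$ in compact sets of positive $C^3$ functions.

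In [1] this is formulated in local charts for the centres. The bubbles depend only on the modulus of a normalized isothermal coordinate. That modulus can be chosen smoothly over all centres, by making a quadratic change of the flat coordinate $\zeta$, or of a conformal collar coordinate at the boundary. The local reductions then agree on overlaps by uniqueness.

**(F4)** *Blow-up* [1, Proposition 2.3]. Suppose $u_j$ solves $(P_{\rho_j})$, $\rho_j\to\rho_*$, and $\|u_j\|_{H^1}\to\infty$. Then a subsequence concentrates at a critical point $\xi^*$ of some $\mathbf F_{p,q}$. It eventually lies in $\mathcal N(\mathcal O,t_0)$ for any $\mathcal O\ni\xi^*$ and any large $t_0$. If $\mathcal L(\xi^*)\neq0$, then $\rho_j-\rho_*$ is eventually nonzero and has the sign of $\mathcal L(\xi^*)$.

*Proof of Theorem B.* By (C2) and (F4), all solutions at $\rho_*$ lie in an open ball $\mathcal B$. For $\rho$ close to $\rho_*$, the degree in $\mathcal B$ remains $d_{4\pi m}$.

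By (F2) and (C2), $Z_{p,q}^-$ has a relatively compact open neighbourhood $\mathcal O_{p,q}$ on whose closure $\mathcal L<0$. Then $\nabla\mathbf F_{p,q}\ne0$ on $\partial\mathcal O_{p,q}$.

Fix $t_0$ large. The sets $\mathcal N_{p,q}=\mathcal N(\mathcal O_{p,q},t_0)$ then stay away from $\overline{\mathcal B}$. They are pairwise disjoint, since their elements concentrate at configurations of different types. For $\rho<\rho_*$ close enough to $\rho_*$, (F3) gives
$$\begin{aligned}\langle\nabla_\xi K_\rho,\nabla\mathbf F_{p,q}\rangle&<0&&\text{on }\partial\mathcal O_{p,q}\times[t_0,\infty),\\ \partial_tK_\rho&<0&&\text{for }t=t_0,\\ \partial_tK_\rho&>0&&\text{for }t\ge t_1,\end{aligned} \tag{6.1}$$
where $t_1=t_1(\rho)>t_0+1$.

For $\rho<\rho_*$ close enough to $\rho_*$, every solution lies in $\mathcal B\cup\bigcup\mathcal N_{p,q}$. Otherwise take counterexamples with $\rho_j\uparrow\rho_*$. A bounded subsequence converges to a solution at $\rho_*$ outside $\mathcal B$, which is impossible. By (F4) and (C2), an unbounded subsequence concentrates at a point of some $Z_{p,q}^-$ and enters $\mathcal N_{p,q}$, which is again a contradiction.

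Fix such a $\rho$. By (F1), replace $V$ by a nearby potential for which all solutions at $\rho$ are nondegenerate. By compactness and the uniformity in (F3), this can be done without changing the degree in $\mathcal B$, the localization of the solutions, or (6.1).

By (6.1), the linear homotopy from $\nabla K_\rho$ to the vector field $(-\nabla\mathbf F_{p,q},\,t-t_0-1)$ has no zero on the boundary of $\mathcal O_{p,q}\times(t_0,t_1)$. Since $\dim M_{p,q}=m$,
$$\sum_{\nabla K_\rho=0}(-1)^{\operatorname{index}}=(-1)^m\,i_{p,q}.$$
By (F3), the solutions in $\mathcal N_{p,q}$ contribute
$$(-1)^{p+q-1+m}\,i_{p,q}=(-1)^{p-1}i_{p,q}$$
to the Leray–Schauder degree. Additivity of the degree gives
$$d_m^-=d_{4\pi m}+\sum_{2p+q=m}(-1)^{p-1}i_{p,q},$$
which is the asserted formula. ∎
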